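\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{definition}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newenvironment{remark}{\par\medskip\noindent{\sc Remark.} }{\par\medskip}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{The Cost of Free Spectrum: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Opening a band of spectrum to unlicensed use can make a wireless market less efficient. Nguyen, Zhou, Berry, Honig and Vohra showed that, as the unlicensed bandwidth facing a licensed incumbent grows, social welfare is first constant, then falls, and finally rises. We give a short, self-contained proof of their theorem. Once the unlicensed band affects the incumbent, welfare is the larger of two functions of the bandwidth, one decreasing and one increasing. The proof does not solve for the equilibrium under competition or differentiate it with respect to the bandwidth. It also shows that the turning point is always finite, and it extends to convex congestion costs in the licensed band.
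\end{abstract}

\section{Introduction}

A regulator who releases new spectrum can license it to one Service Provider (SP) or leave it open to all. Open access brings competition, but no SP in an open band bears the full cost of the congestion its customers create. \citet{NZBHV16}, continuing \citet{NZBHV11}, studied this trade-off in a pricing game between a licensed incumbent and unlicensed entrants. Their main result, Theorem~1, describes social welfare as a function of the unlicensed bandwidth: it is constant, then decreasing, then increasing.\footnote{All numbering and comparisons refer to the arXiv version of their paper.} As in the paradox of \citet{Braess68}, more capacity can give a worse outcome.

The original proof follows the equilibrium through the three ranges. It shows by contradiction that all customers are served beyond a first threshold, and then solves the incumbent's unconstrained pricing problem in closed form. It proves that the resulting load and delivered price are monotone, takes two limits to obtain a second threshold, and distinguishes two cases according to the order of the thresholds. For the last range it substitutes the solution into the welfare and differentiates.

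We replace those steps with three observations:
\begin{itemize}
\item[1.)] As a function of the mass of customers it serves, the incumbent's revenue is the \emph{minimum} of two concave parabolas. This gives uniqueness for all bandwidths at once.
\item[2.)] Beyond the first threshold, social welfare is the \emph{maximum} of its values at two points: the kink of the revenue curve and the vertex of the second parabola.
\item[3.)] The first value falls with the bandwidth, because the kink moves away from the monopoly quantity. The second rises, because it is an optimal welfare, which can only improve, less a deadweight loss, which shrinks.
\end{itemize}
The second threshold is then the point where a falling curve meets a rising one, and it need not be computed.

The model belongs to the literature on price competition with congestion; see \citet{AO07}, and \citet{SS14} for tolled roads with a public alternative. \citet{WB18,WB20} study variants in which the incumbent sells the two bands as one service. We know of no later proof of the theorem itself.

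Several of our ingredients are borrowed. The undercutting argument in Lemma~\ref{lem:zero} and the definition of the first threshold are from \citet{NZBHV16}. Their Appendix~A.2 also writes the revenue in a fully served market as a function of quantity, and compares first-order conditions at that threshold. The division into monopoly, kinked and competitive outcomes is familiar from \citet{Salop79}, and the quadratic deadweight loss from \citet{Harberger54}. \citet{Mekonnen25} lets a monopolist choose quantity against a free public option, in a model with rationing in place of congestion costs. Our contribution is the representation of welfare as a maximum, and the proof that results. No result from these papers is assumed.

Section~\ref{sec:model} recalls the model, Section~\ref{sec:results} presents the results, and Section~\ref{sec:conc} concludes. The appendix contains the proof of the theorem, followed by an extension and an example on which the proof does not depend.

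\section{The Model}\label{sec:model}

We use the homogeneous model of \citet[Section~3.2.1]{NZBHV16}.

\medskip\noindent{\bf Service Providers}\\
There is one incumbent and at least one entrant. The incumbent posts a price $p\ge0$ for its licensed band. Every SP, including the incumbent, posts a nonnegative price for the unlicensed band, and $w$ denotes the lowest of these. With masses $x$ and $y$ of customers in the licensed and unlicensed bands, the congestion costs are
\[
l(x)=T_1+bx,\qquad g(y)=T_2+\alpha y ,
\]
where $b>0$. The slope $\alpha=\alpha_C$ decreases continuously and strictly from $\infty$ to $0$ as the unlicensed bandwidth $C$ goes from $0$ to $\infty$. When $C=0$ there is no unlicensed band. As in the original model,
\[
g(1)>l(0)\quad\text{and}\quad l(1)>g(0).
\]

\noindent{\bf Customers}\\
A unit mass of customers values service at $W$, where $0\le T_1,T_2<W$. The \emph{delivered price} of a service is its posted price plus its congestion cost. Customers buy at the lowest delivered price $\Delta$, provided that it does not exceed $W$. The conditions of \citet{Wardrop52} for this choice are
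\begin{gather}
x=\frac{(\Delta-p-T_1)^+}{b},\qquad y=\frac{(\Delta-w-T_2)^+}{\alpha},\label{eq:loads}\\
x+y\le1\ \text{ and }\ \Delta\le W,\ \text{ with equality in at least one.}\label{eq:clear}
\end{gather}
The mass $y$ is shared among the SPs that post $w$.

Exactly one value $\bar\Delta$ of $\Delta$ makes the loads in \eqref{eq:loads} sum to $1$, and \eqref{eq:clear} says that $\Delta=\min\{W,\bar\Delta\}$. Changing $p$ and $w$ by at most $\epsilon$ changes $\bar\Delta$ by at most $\epsilon$. So the loads are well-defined continuous functions of $(p,w)$.

\medskip\noindent{\bf Pricing Game and Equilibrium}
\begin{definition}
An equilibrium is a profile of prices, with the loads it induces, at which no SP can raise its total revenue by changing its own prices. We identify equilibria that have the same $(p,w,x,y)$.
\end{definition}
This identification is implicit in the original theorem, since it is immaterial which SPs carry the unlicensed traffic at price zero.

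\medskip\noindent{\bf Social Welfare}\\
Payments are transfers, so social welfare is
\begin{equation}\label{eq:sw}
x\,(W-l(x))+y\,(W-g(y)).
\end{equation}

\section{Main Results}\label{sec:results}

\subsection{Equilibrium Price in Unlicensed Spectrum}

We begin by reducing the game to the incumbent's choice of $p$. Let $C>0$ and put $\delta=\min\{W,l(1)\}-T_2>0$. If $y=0$, then $\Delta=W$ or $x=1$, so $w+T_2\ge\Delta\ge\min\{W,l(1)\}$. Hence
\begin{equation}\label{eq:used}
y>0\quad\text{whenever}\quad w<\delta .
\end{equation}

\begin{lemma}\label{lem:zero}
Let $C>0$. In every equilibrium $w=0$, and $p$ maximizes the licensed revenue $px$ given $w=0$. Conversely, any such $p$, with all unlicensed prices zero, is an equilibrium.
\end{lemma}

\noindent{\bf Proof:}
Suppose that $w>0$ in an equilibrium. By \eqref{eq:used} an entrant could earn positive revenue with a small positive price. So it earns positive revenue in the equilibrium, and $y>0$. Some SP serves at most $y/2$ unlicensed customers. By posting $w-\epsilon$ it takes the whole unlicensed band. As $\epsilon\to0$ its unlicensed revenue tends to $wy$, and the change in its licensed revenue, if it has any, tends to zero. This deviation is profitable, a contradiction.

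Thus $w=0$, and the incumbent earns only $px$, which $p$ must maximize. Conversely, if all unlicensed prices are zero, then no single SP can change $w$ or earn anything in that band.
\qed

\subsection{Social Welfare}

When $C=0$, the highest price at which the incumbent can serve a mass $x>0$ is $W-l(x)$. It therefore maximizes
\[
r(x)=x\,(W-l(x))
\]
over $[0,1]$. This concave parabola has its vertex at $x^*=(W-T_1)/(2b)>0$. The incumbent leaves some customers unserved exactly when $x^*<1$, and then it serves $x^*$ and welfare is $r(x^*)$.

\begin{theorem}[\citealp{NZBHV16}]\label{thm:main}
Suppose that the incumbent leaves some customers unserved when $C=0$.
\begin{itemize}
\item[\bf (i)] The game has exactly one equilibrium for each $C\ge0$.
\item[\bf (ii)] Let $S(C)$ be its social welfare. There are thresholds $0<C_1<C_2<\infty$ such that $S$ is constant on $[0,C_1]$, strictly decreasing on $[C_1,C_2]$, and strictly increasing on $[C_2,\infty)$. In particular, $S(0)=S(C_1)>S(C_2)$.
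\end{itemize}
\end{theorem}

The original statement allows $C_2=\infty$, a case that turns out not to occur. Appendix~\ref{app:main} contains the proof, whose idea is as follows.

The unlicensed band can hold only so many customers before its congestion cost reaches $W$. The remaining mass $k$ is captive to the incumbent, and $k$ falls as $C$ grows. While $k\ge x^*$, the incumbent behaves as a monopolist. After that it either serves just its captive customers or competes for a mass $u$, and it chooses the larger of $k$ and $u$. Both are below the efficient quantity, so the larger one also gives the higher welfare. More bandwidth lowers the welfare at $k$ and raises the welfare at $u$. The maximum of the two therefore falls and then rises.

\begin{remark}
We have made two conventions of the original explicit. First, it writes $T_1,T_2\le W$, but a strict drop in welfare is impossible at equality. If $T_2=W$, the unlicensed band is never used; if $T_1=W$, then $S(0)=0$, while welfare is never negative. Second, it uses continuity of $\alpha_C$ in defining its thresholds. Since $S$ depends on $C$ only through $\alpha_C$, a weakly decreasing $\alpha_C$ gives the same theorem with weak monotonicity.
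\end{remark}

\section{Conclusions}\label{sec:conc}

The shape of the welfare curve comes from a single kink in the incumbent's revenue. Welfare is constant while the incumbent operates below the kink, falls while it operates at the kink, and rises once it operates above it. Linearity of the licensed congestion cost serves only to shorten one step, and Appendix~\ref{app:ext} removes that assumption.

\appendix
\section{Missing Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The case $C=0$ was treated above, so let $C>0$. By Lemma~\ref{lem:zero} we fix $w=0$ and maximize the incumbent's licensed revenue. We regard all linear and quadratic functions as defined on $\mathbb R$.

\medskip\noindent{\bf Proof of (i)}\\
By \eqref{eq:used} we have $\Delta=g(y)$, so \eqref{eq:clear} becomes
\begin{equation}\label{eq:delta}
\Delta=g(y)=\min\{W,\ g(1-x)\}.
\end{equation}
The revenue $px=x(\Delta-l(x))$ is therefore
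\[
R(x)=\min\{r(x),h(x)\},\qquad\text{where}\quad h(x)=x\,\bigl(g(1-x)-l(x)\bigr).
\]
Conversely, each $x\in(0,1]$ with $R(x)>0$ is induced by exactly one price: take $\Delta$ and $y$ from \eqref{eq:delta} and set $p=\Delta-l(x)$. The function $R$ is strictly concave, being the minimum of two concave parabolas. It is positive for small $x>0$, because $l(0)<\min\{W,g(1)\}$. Its unique maximizer on $[0,1]$ thus gives the unique equilibrium.

\medskip\noindent{\bf Proof of (ii)}\\
Let $k=1-(W-T_2)/\alpha$, so that
\[
W-g(1-x)=\alpha(x-k).
\]
On $[0,1]$, then, $R=r$ to the left of $k$ and $R=h$ to the right. As $C$ grows, $k$ decreases continuously and strictly from $1$ to $-\infty$. Let $C_1>0$ be the bandwidth at which $k=x^*$.

If $C\le C_1$, then $x^*\le k$, so $R(x^*)=r(x^*)\ge r\ge R$ and the incumbent serves $x^*$. Here $g(y)=W$ by \eqref{eq:delta}, and \eqref{eq:sw} gives $S(C)=r(x^*)=S(0)$.

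Now let $C\ge C_1$, so that $k\le x^*$. Let $u$ be the vertex of $h$. It lies in $(0,1)$, since $h'(0)>0$ and $h(1)<0=h(0)$. As $r$ is increasing to the left of $k$, the maximizer of $R$ is $x=\max\{k,u\}$. Since $x\ge k$, \eqref{eq:delta} gives $y=1-x$, and welfare is
\[
F(x)=W-x\,l(x)-(1-x)\,g(1-x).
\]
The three parabolas are related by
\begin{equation}\label{eq:rel}
h(x)=r(x)-\alpha x(x-k),\qquad F(x)=h(x)+\alpha(x-k).
\end{equation}
Hence $F'(u)=\alpha>0$ and $F'(k)=r'(k)+\alpha(1-k)>0$. So $F$ is strictly increasing between $k$ and $u$, and
\begin{equation}\label{eq:max}
S(C)=\max\{F(k),\,F(u)\}\qquad\text{for all } C\ge C_1 .
\end{equation}
Both terms are continuous in $C$, and they move in opposite directions.
\begin{itemize}
\item By \eqref{eq:rel}, $F(k)=r(k)$. This decreases strictly to $-\infty$ as $C$ grows, because $k$ moves left from the vertex of $r$.
\item Where a parabola with leading coefficient $-c<0$ has slope $s$, it lies $s^2/(4c)$ below its maximum. Thus
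\begin{equation}\label{eq:dwl}
F(u)=\max_{x\in\mathbb R}F(x)-\frac{\alpha^2}{4(b+\alpha)} .
\end{equation}
As $C$ grows, $\alpha$ falls. The maximum cannot decrease, since $\alpha$ enters $F$ only through the term $-\alpha(1-x)^2$, and the fraction strictly decreases. So $F(u)$ strictly increases.
\end{itemize}
At $C=C_1$ we have $r'(k)=0$, so $h'(k)=-\alpha k<0$. Hence $u<k$ and $F(u)<F(k)$ there. The two terms of \eqref{eq:max} therefore cross exactly once, at some finite $C_2>C_1$. Welfare equals the decreasing term on $[C_1,C_2]$ and the increasing term on $[C_2,\infty)$.
\qed

\subsection{Extension of Theorem~\ref{thm:main}}\label{app:ext}

For convex $l$ and linear $g$, Theorem~4 of \citet{NZBHV16} gives uniqueness and an interval on which welfare falls. In this setting \eqref{eq:max} gives the whole curve.

\begin{theorem}
Theorem~\ref{thm:main} remains true if $l$ is any continuously differentiable, strictly increasing, convex function on $[0,1]$ with $l(0)<W$, the other assumptions being unchanged.
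\end{theorem}

\noindent{\bf Proof:}
Extend $l$ to $\mathbb R$ by its tangents at $0$ and $1$. In \eqref{eq:loads}, let $x\ge0$ solve $l(x)=\max\{\Delta-p,l(0)\}$. The marginal cost $m(x)=(x\,l(x))'$ is nondecreasing on $\mathbb R$ and strictly increasing on $[0,\infty)$. Hence $h$ and $F$ are strictly concave, while $r$ is concave, strictly so on $[0,\infty)$, with a unique maximizer $x^*\in(0,1)$. Every step above then applies except \eqref{eq:dwl}, and it remains to show that $F(u)$ strictly increases.

Mark quantities at a larger bandwidth with a tilde, so that $\tilde\alpha<\alpha$. Put $v=1-u>0$ and $\tilde v=1-\tilde u$. Since $\tilde u$ maximizes $\tilde h$ and $\tilde F-\tilde h$ has slope $\tilde\alpha$,
\[
\tilde F(\tilde u)\ \ge\ \tilde F(u)-\tilde\alpha(\tilde v-v)\ =\ F(u)+(\alpha-\tilde\alpha)v^2-\tilde\alpha(\tilde v-v).
\]
This suffices if $\tilde v\le v$. Otherwise $m(\tilde u)\le m(u)$. The first-order condition $m(u)=T_2+\alpha(2v-1)$ and its counterpart for $\tilde u$ then give $\tilde\alpha(2\tilde v-1)\le\alpha(2v-1)$. Therefore
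\[
2\tilde\alpha(\tilde v-v)\le(\alpha-\tilde\alpha)(2v-1)\le(\alpha-\tilde\alpha)v^2,
\]
and again $\tilde F(\tilde u)>F(u)$.
\qed

\section{Numerical Example}

Take $W=1$, $l(x)=x$ and $g(y)=y/C$. Then $x^*=1/2$, $k=1-C$ and $C_1=1/2$. Equations \eqref{eq:max} and \eqref{eq:dwl} give
\[
S(C)=\max\left\{C(1-C),\ \frac{4C^2-1}{4C(C+1)}\right\}\qquad\text{for } C\ge\tfrac12 .
\]
The two terms agree when $4C^4=1$. So $C_2=1/\sqrt2$ and $S(C_2)/S(0)=2(\sqrt2-1)\approx82.8\%$, in agreement with Appendix~B.1 of \citet{NZBHV16}.

\end{document}
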